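\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HST}{\mathbf{HST}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ZFGC}{\mathbf{ZFGC}}
\newcommand{\IP}{\mathbf{IP}}
\newcommand{\IPS}{\mathbf{IP}^{\mathrm S}}
\newcommand{\SIP}{\mathbf{SIP}}
\newcommand{\ASC}{\mathbf{ASC}}
\newcommand{\dH}{\mathbb H}
\newcommand{\dI}{\mathbb I}
\newcommand{\dS}{\mathbb S}
\newcommand{\dV}{\mathbb V}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gV}{\mathfrak V}
\newcommand{\cL}{\mathcal L}
\newcommand{\st}{\mathop{\mathtt{st}}}
\newcommand{\tp}{\mathop{\mathtt{tp}}}
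\newcommand{\dom}{\mathop{\mathtt{dom}}}
\newcommand{\ran}{\mathop{\mathtt{ran}}}
\newcommand{\Th}{\mathop{\mathtt{Th}}\nolimits}
\newcommand{\Ult}{\mathop{\mathtt{Ult}}\nolimits}
\newcommand{\up}[1]{{}^{*}\!#1}
\newcommand{\ste}{\texttt{st}-$\in$}
\newcommand{\sq}{\subseteq}
\newcommand{\Om}{\Omega}

\begin{document}

\title{Isomorphism properties in Hrb\'a\v cek set theory:\\
definable models and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovei and Reeken proved by class forcing that every countable model of $\ZFC$ is the standard part of a model of the nonstandard set theory $\HST$ with the \emph{isomorphism property} $\IP$. We show that $\HST+\IP$ can be interpreted in $\ZFC$ itself, with the given universe as the class of standard sets. Thus every model of $\ZFC$ has such an extension, definable without parameters.

We then consider the full form of the property: any two elementarily equivalent saturated structures, internally presented or not, are isomorphic. This form is not conservative over $\ZFC$. Over $\HST$, its consequences for standard sets are exactly the theorems of $\ZFC$ + ``there is a proper class of almost strongly compact cardinals''.
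\end{abstract}

{\footnotesize\tableofcontents}

\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

The isomorphism property of Henson~\cite{he} says that nonstandard structures are determined by their first-order theories. This paper determines what it costs to add such a principle to Hrb\'a\v cek set theory $\HST$, whose axioms are recalled in Section~\ref{s:hst}.

All languages considered in $\HST$ are of standard size. A structure is \emph{internally presented} if its domain and the interpretation of each symbol are internal. It is \emph{saturated} if it realizes every finitely satisfiable standard size set of formulas in one variable with parameters. We study two principles.
\begin{itemize}
\item[$\IP$:] Elementarily equivalent internally presented structures are isomorphic.
\item[$\SIP$:] Elementarily equivalent saturated structures are isomorphic.
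\end{itemize}
Internally presented structures are saturated, so $\SIP$ implies $\IP$. Saturation is also necessary for a structure to be isomorphic to an internally presented one, so $\SIP$ extends $\IP$ as far as possible. Following \cite{kr}, we write $\IPS$ for $\IP$ with the additional demand that the isomorphism be \emph{locally internal}: if its domain is infinite, every point lies in an infinite internal set on which the isomorphism is internal.

Call the class $\dS$ of standard sets of a model $\dH$ of $\HST$ its \emph{standard core}. Say that $\dH$ is \emph{reducible} to $\dS$ if every \ste-formula is equivalent in $\dH$, for standard arguments, to an $\in$-formula evaluated in $\dS$. The main theorem of Kanovei and Reeken~\cite{kr} states that $\HST+\IP$ and $\HST+\neg\IP$ are conservative over $\ZFC$, and that every \emph{countable} model of $\ZFC$ is the standard core of a reducible model of either theory.

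A stronger relation between theories is available. A \emph{standard core interpretation} of a \ste-theory in a set theory $T$ is a parameter-free interpretation in $T$, together with a definable $\in$-isomorphism of the universe of $T$ onto the standard sets (see \cite{h01,book}). Using the definable ultrapowers of Kanovei and Shelah~\cite{ks}, Kanovei and Reeken~\cite{book} obtained such an interpretation of $\HST$ in $\ZFC$. The inner model $\mathbb L[\dI]$ of \cite{kr} turns it into an interpretation of $\HST+\neg\IP$. For $\HST+\IP$, the only earlier construction known to us is the class forcing of \cite{kr,book}, which needs a generic class from outside the given model.

Let $\lambda\le\mu$ be uncountable cardinals. Following Bagaria and Magidor~\cite{bm}, $\mu$ is \emph{$\lambda$-strongly compact} if every $\mu$-complete filter on any set extends to a $\lambda$-complete ultrafilter. It is \emph{almost strongly compact} if this holds for all uncountable $\lambda<\mu$. Let $\ASC$ be the statement that there is a proper class of almost strongly compact cardinals. Equivalently (take closure points), for every uncountable $\lambda$ there is a $\lambda$-strongly compact cardinal. Finally, $\ZFGC$ is $\ZFC$ with a global choice function, which may occur in the schemata.

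\begin{theorem}\label{main}\
\begin{enumerate}
\item[\rm(I)] $\HST+\IPS$ has a standard core interpretation in $\ZFC$. Hence every model $\dS$ of $\ZFC$, of any cardinality, is the standard core of a model of $\HST+\IPS$ which is definable in $\dS$ without parameters and reducible to $\dS$.

\item[\rm(II)] $\HST+\SIP$ proves that $\ASC$ holds in the standard universe. An $\omega_1$-strongly compact cardinal already follows from $\SIP$ for a single pair of bipartite graphs on a standard set of vertices, where one edge relation is standard and the other is a countable union of standard sets.

\item[\rm(III)] $\HST+\SIP$ has a standard core interpretation in $\ZFGC+\ASC$.

\item[\rm(IV)] For any $\in$-sentence $\Phi$, the theory $\HST+\SIP$ proves that $\Phi$ holds in the standard universe iff $\ZFC+\ASC$ proves $\Phi$. In particular the two theories are equiconsistent. A countable model of $\ZFC$ is the standard core of a model of $\HST+\SIP$ iff it satisfies $\ASC$, and the extension can then be chosen reducible.
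\end{enumerate}
\end{theorem}

Item (I) implies all that the main theorem of \cite{kr} asserts about $\HST+\IP$. An $\omega_1$-strongly compact cardinal has a measurable cardinal at or below it \cite{bm}. So by (II), provided $\ZFC$ is consistent, (I) fails as soon as one admits saturated structures whose relations are countable unions of internal sets.

The proof has four steps.

\emph{Step 1} (Section~\ref{s:fr}). We build a model of $\HST$ from any homogeneous class structure which contains the internal universe and has few types. Its sets are the hereditarily invariant classes with set-many orbits. This is a relative of the Fraenkel--Mostowski method and of the assembling of sets along well-founded trees used in \cite{kr}.

\emph{Step 2} (Section~\ref{s:ip}). We iterate the Kanovei--Shelah ultrapower through the ordinals, carrying along every subset of every stage. Isomorphisms come from the uniqueness of special models, as they do for superstructures \cite{he,ross}. The point is that the added relations have few types, so Collection survives.

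\emph{Step 3} (Section~\ref{s:lc}). From an isomorphism between two random bipartite graphs we obtain uniform, highly complete ultrafilters on all large regular cardinals. Usuba's version \cite{us} of a theorem of Ketonen then gives $\ASC$. Large cardinal consequences of other nonstandard axioms were found by Hrb\'a\v cek~\cite{h01}.

\emph{Step 4} (Section~\ref{s:sip}). We build a class structure, existentially closed in an infinitary version of Robinson's sense, which contains generic solutions of all isomorphism problems. Here $\ASC$ bounds the number of types. This use of complete ultraproducts is familiar from the theory of abstract elementary classes, where $\ASC$ is also the exact strength of tameness; see Boney~\cite{bo} and Boney and Unger~\cite{bu}.

\subsubsection*{Remark}

Choice is usually listed among the axioms which contradict $\HST$. This is correct for the well-ordering principle, but the derivation of that principle from choice functions uses Power Set. By Proposition~\ref{conseq}, $\SIP$ implies that every set of nonempty sets has a choice function. So this form of Choice is consistent with $\HST$ if $\ZFC+\ASC$ is consistent.

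We do not know whether global choice can be removed from (III). It plays no role in the statements of (I), (II) and (IV).

\section{Basic facts about $\HST$}\label{s:hst}

\subsection{The axioms}

We use the axiomatization in \cite{kr}, which descends from Hrb\'a\v cek~\cite{h78}. The language consists of $\in$ and the predicate $\st$ (``standard''). Elements of standard sets are \emph{internal}. The classes of standard and internal sets are $\dS$ and $\dI$. A set has \emph{standard size} if it is a functional image of $S\cap\dS$ for some standard $S$.
\begin{enumerate}
\item[Ax.1] $\dS$ satisfies $\ZFC$. The class $\dI$ is transitive and is an elementary extension of $\dS$ for $\in$-formulas (\emph{Transfer}).
\item[Ax.2] \emph{Standardization}: every set has the same standard elements as some standard set.
\item[Ax.3] Extensionality, Pair, Union and Infinity, as well as Separation, Collection and Replacement for all \ste-formulas.
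\item[Ax.4] \emph{Weak Regularity}: every nonempty $X$ has an element $x$ with $x\cap X\sq\dI$.
\item[Ax.5] \emph{Saturation}: a standard size family of internal sets with the finite intersection property has a common element.
\item[Ax.6] Choice for families of standard size, and Dependent Choice.
\end{enumerate}

The following facts are proved in \cite[Section 1]{kr}. The class $\dV$ of well-founded sets satisfies $\ZFC$ and contains all ordinals and all of its own subsets. There is an $\in$-isomorphism $w\mapsto\up w$ of $\dV$ onto $\dS$, which fixes the natural numbers. A set has standard size iff it is well-orderable iff it is equinumerous with a set in $\dV$.

\subsection{Saturated structures}

We argue in $\HST$. Satisfaction in a structure is defined by the usual recursion. The formulas with parameters in a standard size set form a standard size set, and so can be handled in $\dV$. In particular, a finitely satisfiable set of them extends to a complete type over the same parameters. In an internally presented structure every formula defines an internal set, so such a structure is saturated by Ax.5.

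\begin{lemma}\label{onepoint}
Let $f$ be a partial elementary map of standard size between saturated structures $\gA$ and $\gB$. Then $f$ extends to a partial elementary map with any given point of $\gA$ in its domain, or any given point of $\gB$ in its range.
\end{lemma}
\begin{proof}
The type of $a$ over $\dom f$, moved by $f$, is finitely satisfiable and of standard size. Send $a$ to a realization. The other case is symmetric.
\end{proof}

\begin{proposition}\label{conseq}
$\SIP$ implies that any two sets which are not of standard size are equinumerous, and that every set of nonempty sets has a choice function.
\end{proposition}
\begin{proof}
A set which is not of standard size is an infinite saturated structure for the empty language. This proves the first assertion.

The set $N=\up\omega$ is not of standard size, by Saturation. Given a set $\mathcal X$ of nonempty sets, form the disjoint union of $N\times N$ and $\{(X,x,n):x\in X\in\mathcal X,\ n\in N\}$. Call two points equivalent if they lie in the same summand and have the same first coordinate. Neither a class nor the set of classes has standard size. By quantifier elimination, this structure and its summand $N\times N$ are saturated and elementarily equivalent. The summand has a transversal. By $\SIP$ so does the whole structure, and this gives a choice function.
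\end{proof}

\section{Models of $\HST$ from homogeneous structures}\label{s:fr}

In this section we argue in $\ZFC$ or $\ZFGC$. The universe is $V$ and classes are definable. From now on $\xi,\eta,\zeta$ denote infinite ordinals.

\subsection{The internal universe}

A \emph{saturated extension} of $V$ is a class $\dI$ with a binary relation $\in^*$ and a map $s\mapsto\up s$ from $V$ to $\dI$, such that:
\begin{enumerate}
\item[(E1)] the map is elementary for each $\in$-formula;
\item[(E2)] $\dI$ is the union of the classes $\dI_\xi=\{x:x\in^*\up V_\xi\}$;
\item[(E3)] if every finite part of a set $\mathcal X\sq\dI$ has a common $\in^*$-element, then so does $\mathcal X$.
\end{enumerate}
By (E1), each $\dI_\xi$ is $\in^*$-transitive.

Let $\gV_\xi$ be the structure on $V_\xi$ with all finitary relations, each relation serving as its own symbol. Its complete theory $\Th\gV_\xi$ eliminates quantifiers, so embeddings between its models are elementary.

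\begin{lemma}\label{transfer}
Let a class $\dI$ carry, uniformly, a relation $R^{\dI}$ for each finitary relation $R\in V$, and let $\dI=\bigcup_\xi (V_\xi)^{\dI}$. Suppose that, for each $\xi$, the relations of $\gV_\xi$ hold only within $(V_\xi)^{\dI}$ and make it the union of a chain of models of $\Th\gV_\xi$. Let $\up s$ be the only point of $\{s\}^{\dI}$, and let $\in^*$ be the union of the relations $({\in}\restriction V_\xi)^{\dI}$. Then {\rm(E1)} and {\rm(E2)} hold, and $\dI_\xi=(V_\xi)^{\dI}$.
\end{lemma}
\begin{proof}
Only (E1) needs an argument. Given a formula, there are unboundedly many $\xi$ such that all its subformulas are absolute for $V_\xi$. If $\xi<\zeta$ are two such ordinals, absoluteness between $V_\xi$ and $V_\zeta$ is expressed in $\Th\gV_\zeta$. So it holds between $\dI_\xi$ and $\dI_\zeta$. By induction on subformulas it holds between $\dI_\xi$ and $\dI$. It remains to note that $V_\xi$ embeds elementarily in $\dI_\xi$.
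\end{proof}

\subsection{Frames}

A \emph{tuple} in a class is a function from an arbitrary set into that class. The concatenation $pq$ of two tuples is defined on the disjoint union of their domains.

\begin{definition}
A \emph{frame} consists of a saturated extension $\dI$ of $V$, an increasing union of uniformly definable classes $\Om=\bigcup_\xi\Om_\xi$ with $\Om_\xi\cap\dI=\dI_\xi$, and an equivalence relation $\approx$ on tuples in $\Om$, subject to the following conditions.
\begin{enumerate}
\item[(F1)] If $p\approx q$ then $\dom p=\dom q$, and $p\circ j\approx q\circ j$ for every map $j$ into $\dom p$. Moreover $\approx$ preserves the statements
\[
p(i)=p(k),\quad p(i)\in^*p(k),\quad p(i)=\up s,\quad p(i)\in\dI,\quad p(i)\in\Om_\xi .
\]
\item[(F2)] If $p\approx q$ then for every $p'$ there is $q'$ with $pp'\approx qq'$.
\item[(F3)] For any set $d$ and any $\xi$, the tuples $d\to\Om_\xi$ fall into set-many $\approx$-classes.
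\end{enumerate}
\end{definition}

Fix a frame. The \emph{type} $\tp p$ is a set coding the $\approx$-class of $p$, for instance the set of its members of least rank. The \emph{table} of the frame consists of the following relations between sets: $t$ is the type of a tuple with domain $d$; $t=\tp p$ and $t'=\tp(p\circ j)$ for some $p$; $t$ is the type of a tuple satisfying a given statement from the list in (F1).

\subsection{Names}

We define \emph{terms} by recursion. Each term $\tau$ has an index set $d_\tau$, a bound $\xi_\tau$ and a height.

For each $\xi$ there is an \emph{atomic} term $\iota_\xi$, with a one-point index set, bound $\xi$ and height $0$. A \emph{compound} term is a triple $\tau=(d_\tau,\xi_\tau,W_\tau)$, where $W_\tau$ is a set of pairs $(\sigma,t)$ consisting of a term and a type. Its height is the least positive ordinal above the heights of these terms $\sigma$.

A \emph{name} is a pair, written $\tau[p]$, where $p:d_\tau\to\Om_{\xi_\tau}$. For an atomic name $\iota_\xi[x]$ we require $x\in\dI_\xi$. The \emph{constituents} of $\iota_\xi[x]$ are the names $\iota_\xi[y]$ with $y\in^*x$. The constituents of a compound name $\tau[p]$ are the names $\sigma[q]$ with $(\sigma,\tp(pq))\in W_\tau$. A name may have a proper class of constituents, but their terms form a set.

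Put $\iota_\xi[x]\doteq\iota_\eta[y]$ iff $x=y$. For all other pairs of names put $a\doteq b$ iff
\begin{equation}\label{eq}
\text{each constituent of either name is $\doteq$ to a constituent of the other.}
\end{equation}
This is a legitimate recursion. What one defines, for a pair of terms $\sigma,\tau$, is the collection of types $\tp(qp)$ such that $\sigma[q]\doteq\tau[p]$. By (F1), (F2) and induction, condition \eqref{eq} depends only on this type. By (F3) the collection is a set. Its definition refers only to the collections attached to a set of pairs of terms of smaller maximal height.

Since $\dI$ is extensional, \eqref{eq} also characterizes $\doteq$ for two atomic names. Induction on the maximal height now shows that $\doteq$ is an equivalence relation.

\begin{definition}
$\dH$ is the class of names modulo $\doteq$. We put $a\in b$ in $\dH$ iff $a$ is $\doteq$ to a constituent of $b$. We put $\st a$ iff $a\doteq\iota_\xi[\up s]$ for some $\xi$ and $s$.
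\end{definition}

These relations respect $\doteq$, and $\dH$ is extensional by \eqref{eq}. We identify $x\in\dI_\xi$ with $\iota_\xi[x]$. Then $\dI$ is a transitive part of $\dH$, and by (E2) it is the class of internal sets of $\dH$.

\begin{lemma}[Invariance]\label{inv}
For a \ste-formula $\Phi$, the truth of $\Phi(\tau_1[p_1],\dots,\tau_n[p_n])$ in $\dH$ depends only on $\tau_1,\dots,\tau_n$ and $\tp(p_1\dots p_n)$. This dependence is $\in$-definable from the table of the frame.
\end{lemma}
\begin{proof}
By (F2), in the presence of a tuple $p$, a quantifier over tuples $q$ applied to a property of $\tp(pq)$ can be replaced by a quantifier over the types which restrict to $\tp p$. Make this replacement in the recursion for $\doteq$ and in the definitions of $\in$ and $\st$. Then proceed in the same way by induction on $\Phi$.
\end{proof}

A class $C$ of names is \emph{invariant over} $p$ if $\sigma[q]\in C$ and $pq\approx pq'$ imply $\sigma[q']\in C$.

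\begin{lemma}\label{exist}
If $C$ is invariant over $p$ and the terms of its members form a set, then $C$ is the class of constituents of a compound name $\tau[p]$. In particular, every set of names is the class of constituents of a name.
\end{lemma}
\begin{proof}
Take $W_\tau=\{(\sigma,\tp(pq)):\sigma[q]\in C\}$, which is a set by (F3). A set of names is invariant over the concatenation of all its tuples, because $\approx$ preserves equalities between coordinates.
\end{proof}

\subsection{Verification of the axioms}

\begin{theorem}\label{frame}
For any frame, $\dH$ satisfies $\HST$, and $s\mapsto\up s$ is an isomorphism of $V$ onto its standard sets. A set in $\dH$ has standard size iff its elements can be indexed by a set of $V$. The natural numbers of $\dH$ are the $\up n$, $n\in\omega$.
\end{theorem}
\begin{proof}
Ax.1 and the isomorphism come from (E1). Infinity is witnessed by $\up\omega$, and Pair follows from Lemma~\ref{exist}.

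\emph{Separation.} By Lemma~\ref{inv}, the constituents of $a$ which satisfy a formula form a class invariant over the tuples of $a$ and of the parameters. Apply Lemma~\ref{exist}.

\emph{Union.} For any set $\Sigma$ of terms, Lemma~\ref{exist} gives a set $a_\Sigma\in\dH$ whose constituents are all the names with terms in $\Sigma$. Let $\Sigma$ contain the terms of all constituents of constituents of $a$, and separate $\bigcup a$ from $a_\Sigma$.

\emph{Collection.} Let $p$ list the tuples of $a$ and of the parameters of $\Phi(x,y)$. The pairs $(\sigma,\tp(pq))$, where $\sigma[q]$ is a constituent of $a$, form a set. By (F2) and Lemma~\ref{inv}, whether $\Phi(\sigma[q],y)$ has a solution $y$ with a given term depends only on this pair. Collection in $V$ gives a set $\Sigma$ of terms sufficient for all pairs for which there is a solution. Then $a_\Sigma$ contains the required witnesses. Replacement follows.

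\emph{Weak Regularity.} Take a name $x$ of least height which is an element of $X$. If $x$ is atomic, its elements are internal. Otherwise its elements have names of smaller height and do not belong to $X$.

\emph{Standardization.} Suppose that a constituent $\sigma[q]$ of $a$ equals $\up s$. By (F1), (F2) and Lemma~\ref{inv}, $s$ is determined by $(\sigma,\tp q)$. Hence $Y=\{s:\up s\in a\}$ is a set, and $\up Y$ is as required.

\emph{Sets of standard size.} The standard elements of $\up S$ are the $\up s$ with $s\in S$, so a standard size set can be indexed in $V$. Conversely, let $(a_s)_{s\in S}$ be a family of names in $V$. Choose names for the pairs $(\up s,a_s)$. By Lemma~\ref{exist} they form a function in $\dH$. Likewise $\{\up n:n\in\omega\}$ is a set of $\dH$, and induction in $V$ shows that it is the least inductive set.

Saturation now follows from (E3). For Ax.6, make the choices in $V$, using Collection to restrict them to a set of names, and move the resulting family to $\dH$ as above.
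\end{proof}

Consequently, standard size languages of $\dH$ and their formulas may be identified with languages and formulas of $V$.

\section{A definable model for the isomorphism property}\label{s:ip}

We argue in $\ZFC$. All classes constructed in this section are defined without parameters.

\subsection{The iteration}

We recall the ultrapower of \cite{ks}; see also \cite[6.5]{ck}. For an infinite cardinal $\kappa$, let $A_\kappa$ be the set of all maps $a:2^\kappa\to\mathcal P(\kappa)$ whose range is an ultrafilter on $\kappa$. Here $2^\kappa$ is an ordinal, so $A_\kappa$ is linearly ordered lexicographically.

For a structure $M$, let $\Ult_\kappa M$ consist of the maps $\kappa^{A_\kappa}\to M$ which depend on finitely many coordinates. Equality and the relations are evaluated by the product of the ultrafilters $\ran a$ on these coordinates, taken in the order of $A_\kappa$. The construction has the following standard properties.
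\begin{enumerate}
\item[(a)] $M\prec\Ult_\kappa M$, and $\Ult_\kappa$ commutes with reducts and with relativization to a predicate. In particular, every relation on $M$ has a canonical extension.
\item[(b)] Every ultrapower of $M$ with index set $\kappa$ embeds elementarily in $\Ult_\kappa M$ over $M$. So $\Ult_\kappa M$ realizes every finitely satisfiable set of at most $\kappa$ formulas over $M$.
\item[(c)] $|\Ult_\kappa M|\le|M|^\kappa\cdot2^{2^\kappa}$.
\end{enumerate}
Put $\gV_\xi^0=\gV_\xi$ and $\gV_\xi^{\alpha+1}=\Ult_{|\alpha|+\aleph_0}\gV_\xi^\alpha$, and take direct limits at limit stages. Let $V_\xi^\alpha$ be the domain of $\gV_\xi^\alpha$. For $\xi<\zeta$ we identify it with the interpretation of $V_\xi$ in $\gV_\zeta^\alpha$. Let $\dI$ be the direct limit over all $\alpha$ and $\xi$. By Lemma~\ref{transfer} and (b), it is a saturated extension of $V$.

By (a), an arbitrary set $F\sq V_\xi^\alpha$ extends through all later stages to a subclass of $\dI_\xi$. We call these subclasses \emph{predicates}. Code a predicate by the set of triples $(\alpha,\xi,F)$ of least rank which produce it, keeping the codes disjoint from $\dI$. Let $\Om_\xi$ consist of $\dI_\xi$ and the predicates contained in $\dI_\xi$.

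Let $p$ be a tuple in $\Om_\xi$. From some stage on, its entries can be read as constants and unary relations, and the expansions $(\gV_\xi^\alpha,p)$ form an elementary chain. Let $\Th_\xi p$ be their common theory.

\begin{definition}
We put $p\approx q$ iff $p$ and $q$ have the same domain, have predicates at the same places, and satisfy $\Th_\xi p=\Th_\xi q$ for all sufficiently large $\xi$.
\end{definition}

Condition (F1) is immediate.

A structure of cardinality $\theta$ is \emph{special} if it is the union of an elementary chain, indexed by the cardinals $\lambda<\theta$, whose $\lambda$th member is $\lambda^+$-saturated. Such a structure is $\operatorname{cf}\theta$-saturated. Elementarily equivalent special structures of the same cardinality are isomorphic \cite[Theorem 5.1.17]{ck}.

\begin{lemma}\label{special}
Let $p$ be a tuple in $\Om_\xi$. For all sufficiently large strong limit cardinals $\theta$, the structure $(\gV_\xi^\theta,p)$ is special of cardinality $\theta$. So is every infinite structure whose domain and basic relations are definable in it without further parameters.
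\end{lemma}
\begin{proof}
Let $\lambda$ exceed the size of the language and the stage at which $p$ appears. Any $\lambda$ parameters in $\gV_\xi^{\lambda^+}$ lie at some stage between $\lambda$ and $\lambda^+$. By (b), $(\gV_\xi^{\lambda^+},p)$ is therefore $\lambda^+$-saturated. By (c) and induction on the stage, its size is at most $2^{2^\lambda}$. Both properties pass to definable structures, and an infinite $\lambda^+$-saturated structure has more than $\lambda$ elements. Take the union over $\lambda<\theta$.
\end{proof}

\subsection{Why there are few types}

The type of a tuple refers to all ranks. We show that $\omega$ additional ranks determine it. The argument is the usual one for stably embedded sets; compare \cite[Appendix]{ch}.

\begin{lemma}\label{local}
If $p,q$ are tuples in $\Om_\xi$ with $\Th_{\xi+\omega}p=\Th_{\xi+\omega}q$, then $p\approx q$.
\end{lemma}
\begin{proof}
Fix $\zeta\ge\xi+\omega$. Take a large strong limit cardinal $\theta$ whose cofinality exceeds the size of the language of $\gV_\zeta$, and put $M=\gV_\zeta^\theta$. By Lemma~\ref{special}, some automorphism $g$ of $\gV_{\xi+\omega}^\theta$ carries $p$ to $q$. It permutes the set $\Lambda=\bigcup_{n<\omega}V_{\xi+n}^\theta$.

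Call a finite map $\bar a\mapsto\bar b$ in $M$ \emph{admissible} if its union with $g\restriction\Lambda$ is a partial elementary map of $M$. The empty map is admissible, because every relation on $V_{\xi+\omega}$ definable in $\gV_\zeta$ is a basic relation of $\gV_{\xi+\omega}$.

Let $\bar a\mapsto\bar b$ be admissible and let $c\in M$. For each formula $\varphi(x,\bar z,\bar y)$ with $\bar y$ nonempty, and each $n<\omega$, there is $e=e_{\varphi,n}\in\Lambda$ such that
\[
M\models\forall\bar y\in V_{\xi+n}\ \bigl(\varphi(c,\bar a,\bar y)\leftrightarrow\langle\bar y\rangle\in e\bigr).
\]
Indeed, all relations on $V_{\xi+n}$ of a fixed arity belong to some $V_{\xi+m}$, and $\gV_\zeta\prec M$. By admissibility, the formulas
\[
\forall\bar y\in V_{\xi+n}\ \bigl(\varphi(x,\bar b,\bar y)\leftrightarrow\langle\bar y\rangle\in g(e_{\varphi,n})\bigr)
\]
are finitely satisfiable. There are fewer than $\operatorname{cf}\theta$ of them, so some $c'\in M$ satisfies them all. For $\bar y$ in $\Lambda$ we then have $\varphi(c,\bar a,\bar y)$ iff $\varphi(c',\bar b,g\bar y)$. Thus $\bar ac\mapsto\bar bc'$ is admissible.

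The same argument applies to $g^{-1}$, so the admissible maps form a back-and-forth system. They are compatible with $g\restriction\Lambda$, and the constants and relations of $p,q$ lie within $\Lambda$. Hence this is a back-and-forth system between $(M,p)$ and $(M,q)$, and $\Th_\zeta p=\Th_\zeta q$.
\end{proof}

\begin{corollary}
$(\dI,\Om,\approx)$ is a frame.
\end{corollary}
\begin{proof}
A given language has only a set of theories, so Lemma~\ref{local} gives (F3). For (F2), let $p\approx q$ and $p'$ be given. Choose $\xi$ so large that the three tuples lie in $\Om_\xi$ and $\Th_{\xi+\omega}p=\Th_{\xi+\omega}q$. At a large strong limit stage $\theta$, some automorphism $g$ of $\gV_{\xi+\omega}^\theta$ carries $p$ to $q$. Apply $g$ to the entries of $p'$ at that stage. The resulting elements and subsets of $V_\xi^\theta$ determine a tuple $q'$ in $\Om_\xi$, and $pp'\approx qq'$ by Lemma~\ref{local}.
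\end{proof}

\subsection{Verification of the isomorphism property}

\begin{theorem}\label{ipmodel}
The model $\dH$ of this frame satisfies $\IPS$.
\end{theorem}
\begin{proof}
Let $\gA,\gB$ be internally presented and elementarily equivalent in $\dH$. By Theorem~\ref{frame}, their domains and the interpretations of their symbols form a tuple $p$ in some $\dI_\xi$. We take $\xi$ to be a limit ordinal.

For large $\alpha$, these parameters define structures $\gA^\alpha$ and $\gB^\alpha$ in $\gV_\xi^\alpha$. They form elementary chains with unions $\gA$ and $\gB$. By induction on formulas, satisfaction in these unions agrees with satisfaction as computed in $\dH$. Hence $\gA^\alpha\equiv\gB^\alpha$.

For some $\theta$ there is an isomorphism $f:\gA^\theta\to\gB^\theta$. This follows from Lemma~\ref{special} if the structures are infinite, and is clear if they are finite. As a set of pairs, $f$ is a subset of $V_\xi^\theta$, so it determines a predicate $F$. That $f$ is an isomorphism is expressed by a set of sentences true in $(\gV_\xi^\theta,p,f)$. Therefore $F$ is an isomorphism of $\gA$ onto $\gB$. The class $\{\iota_\xi[x]:x\in F\}$ is invariant over the one-term tuple $F$, so $F$ is a set of $\dH$ by Lemma~\ref{exist}.

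Finally let $\gA$ be infinite and let $z\in F$. Consider the conditions ``$z\in x$'', ``all elements of $x$ lie in $F$'' and ``$x$ has at least $n$ elements'' for $n<\omega$. They are finitely satisfiable in $(\gV_\xi^\alpha,F)$ for large $\alpha$. By (b) they have a common solution $x$. It is an infinite internal restriction of $F$ containing $z$.
\end{proof}

\section{Large cardinals from $\SIP$}\label{s:lc}

In this section we argue in $\HST$. We use the following theorem of $\ZFC$.

\begin{theorem}[Usuba {\cite[Theorem 1.2]{us}}]\label{usuba}
Let $\delta\le\mu$ be uncountable cardinals. Then $\mu$ is $\delta$-strongly compact iff every regular $\nu\ge\mu$ carries a uniform $\delta$-complete ultrafilter.
\end{theorem}

\subsection{Two random graphs}

Fix an infinite cardinal $\lambda$. In $\dV$, choose disjoint infinite sets $P,Q$ and a map $c:P\times Q\to\lambda$ with the following property. Every finite partial map from $P$ to $\lambda$ is extended by $c(\cdot,q)$ for infinitely many $q\in Q$, and the same holds with $P$ and $Q$ interchanged. Such a map is built in $\omega$ steps by adding witnesses.

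For $C\sq\up\lambda$, let $\gG_C$ be the bipartite graph with named sides $\up P,\up Q$ in which $x$ is joined to $q$ iff $\up c(x,q)\in C$. We use the sets
\[
C_0=\{\up\alpha:\alpha<\lambda\}\qquad\text{and}\qquad C_1=\{0\}.
\]
The graph $\gG_{C_1}$ is standard. The edge relation of $\gG_{C_0}$ is a union of $\lambda$ standard sets.

\begin{lemma}\label{graphs}
$\gG_{C_0}$ and $\gG_{C_1}$ are saturated and elementarily equivalent.
\end{lemma}
\begin{proof}
Let $C$ be either set, and pick $\gamma\in\up\lambda\setminus C$. Let $Y_0,Y_1\sq\up P$ be disjoint sets of standard size, and let $Z\sq\up Q$ have standard size. By Transfer and Saturation there is $q\in\up Q\setminus Z$ with $\up c(x,q)=0$ for $x\in Y_0$ and $\up c(x,q)=\gamma$ for $x\in Y_1$. Thus $q$ is joined to all of $Y_0$ and to none of $Y_1$. The same holds with the sides interchanged.

The finite instances of this property axiomatize the theory of the random bipartite graph, which is complete and eliminates quantifiers. The general instances then say that all types over standard size sets are realized.
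\end{proof}

\subsection{The ultrafilters}

\begin{theorem}\label{lower}
If $\gG_{C_0}\cong\gG_{C_1}$, then $\dV$ has a $\lambda^+$-strongly compact cardinal.
\end{theorem}
\begin{proof}
Let $f:\gG_{C_0}\to\gG_{C_1}$ be an isomorphism. Fix an infinite internal set $X\sq\up P$ which is finite in the sense of $\dI$, and an internal linear order $<$ on $X$. By Replacement,
\[
\mathcal D=\{X\cap f^{-1}[h]:h\sq\up P\text{ is internal}\}
\]
is a set.

\begin{claim}
Let $Y\sq X$ have standard size. Let $\mathcal G$ be a standard size family of internal maps $X\to\up\lambda$, all of which take standard values on $Y$. Then there is $D\in\mathcal D$ containing $Y$ on which they all take standard values.
\end{claim}

Indeed, by Transfer and Ax.6 we can choose $q_g\in\up Q$, for $g\in\mathcal G$, so that $\up c(x,q_g)=g(x)$ for all $x\in X$. The set $h_g$ of neighbours of $f(q_g)$ in $\gG_{C_1}$ is internal. For $x\in X$, the value $g(x)$ is standard iff $f(x)\in h_g$. So $f[Y]\sq h_g$ for all $g$. By Saturation there is an internal $h\sq\up P$ with $f[Y]\sq h\sq h_g$ for all $g$, since any finitely many of these demands are met by a finite set. Put $D=X\cap f^{-1}[h]$. This proves the claim.

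For each $D\in\mathcal D$, at most one infinite regular cardinal is the order type of a cofinal subset of $(D,<)$. By Replacement, some cardinal $\mu>\lambda$ lies above all the cardinals which arise in this way.

Let $\nu\ge\mu$ be regular. By Transfer, any finitely many elements of $\up\nu$ lie in the range of an internal strictly increasing map $X\to\up\nu$. By Saturation there is such a map $r$ whose range contains $\up\alpha$ for every $\alpha<\nu$. The set
\[
Y=\{r^{-1}(\up\alpha):\alpha<\nu\}
\]
has order type $\nu$. Apply the claim to $Y$ and to the maps $\up s\circ r$, where $s:\nu\to\lambda$. We obtain a set $D\in\mathcal D$. By the choice of $\mu$, the set $Y$ is not cofinal in $D$. Take $x\in D$ above all of $Y$, and put
\[
U=\{Z\sq\nu:r(x)\in\up Z\}.
\]
Then $U\in\dV$ is an ultrafilter on $\nu$. It contains all final segments, so it is uniform. For each $s:\nu\to\lambda$ the value $\up s(r(x))$ is standard, so $s$ is constant on a set in $U$. Thus $U$ is $\lambda^+$-complete. Now apply Theorem~\ref{usuba} in $\dV$.
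\end{proof}

\section{Generic isomorphisms between saturated structures}\label{s:sip}

We argue in $\ZFGC+\ASC$ and construct a frame whose model satisfies $\SIP$.

A set of pairs is an elementary map iff each of its finite subsets is. We shall therefore add generic sets whose finite subsets obey a prescribed condition. The condition may mention generic sets added earlier, and this leads to a hierarchy of languages.

\subsection{The extended languages}

We define increasing relational languages $\cL_\xi$ by recursion. Certain unary symbols of $\cL_\xi$ are called \emph{sorts}.

An \emph{existential formula} has the form $\exists\bar y\bigwedge\Delta$, where $\Delta$ is a set of literals, that is, of atomic and negated atomic formulas. There may be any set of free and of bound variables. We require each bound variable $y$ to occur in a conjunct $S(y)$, where $S$ is a sort. After renaming bound variables, the conjunction of a set of existential formulas is again existential.

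A \emph{request of level} $\eta$ is a triple $\Gamma=(\eta,e,(\Gamma_n)_{n\ge1})$, where $e$ is a set and $\Gamma_n$ is a set of existential $\cL_\eta$-formulas with free variables indexed by $n\times e$. Note that $\Gamma\in V_\xi$ implies $\eta<\xi$.

The language $\cL_\xi$ contains the symbols of $\gV_\xi$. For each request $\Gamma\in V_\xi$ it also contains a unary symbol $U_\Gamma$ and binary symbols $\sim_\Gamma$ and $c_{\Gamma,k}$, $k\in e$. Its sorts are the $V_\eta$ with $\eta\le\xi$ and the $U_\Gamma$. For an $\cL_\xi$-structure $M$ and $\eta\le\xi$, let $M|\eta$ be the $\cL_\eta$-structure induced on the union of the sorts of $\cL_\eta$.

\begin{definition}
A \emph{$\xi$-model} is a set $\cL_\xi$-structure $M$ with the following properties, where $\Gamma=(\eta,e,(\Gamma_n))$ ranges over the requests in $V_\xi$.
\begin{enumerate}
\item[(M1)] $M$ is the disjoint union of its \emph{base} $(V_\xi)^M$ and the sets $U_\Gamma$. The relations of $\gV_\xi$ hold only within the base and make it a model of $\Th\gV_\xi$.
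\item[(M2)] $\sim_\Gamma$ is an equivalence relation on $U_\Gamma$, and each $c_{\Gamma,k}$ is a function from $U_\Gamma$ to $M|\eta$. We write $c_\Gamma(u)$ for the tuple $(c_{\Gamma,k}(u))_{k\in e}$.
\item[(M3)] If $u_1,\dots,u_n$ lie in one $\sim_\Gamma$-class, then $c_\Gamma(u_1)\dots c_\Gamma(u_n)$ satisfies a formula in $\Gamma_n$.
\end{enumerate}
\end{definition}

Existential formulas are preserved by embeddings. For tuples in $M|\eta$, an existential $\cL_\eta$-formula has the same truth value in $M$ and in $M|\eta$. Hence $M|\eta$ is an $\eta$-model whenever $M$ is a $\xi$-model.

\begin{lemma}[Amalgamation]\label{amalg}
Let $\eta\le\xi$ and let $N$ be an $\eta$-model. Let $M_i$ be finitely many $\xi$-models (possibly none), with embeddings $g_i:M_i|\eta\to N$. Then there are a $\xi$-model $M$ with $N\sq M|\eta$ and embeddings $h_i:M_i\to M$ extending $g_i$. Moreover, for $\Gamma\in V_\xi\setminus V_\eta$, the set $U_\Gamma^M$ is the disjoint union of the images of the sets $U_\Gamma^{M_i}$.
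\end{lemma}
\begin{proof}
Take a sufficiently saturated model $K$ of $\Th\gV_\xi$. We may assume that the base of $N$ is a substructure of $(V_\eta)^K$. Every relation on $V_\eta$ definable in $\gV_\xi$ is a basic relation of $\gV_\eta$. So $g_i$ restricts to a partial elementary map from the base of $M_i$ to $K$. Extend this map to an embedding of the whole base. The points outside $V_\eta$ go to points outside $V_\eta$.

Add to $K$ the sets $U_\Gamma^N$ for $\Gamma\in V_\eta$, and disjoint copies of the sets $U_\Gamma^{M_i}$ for the other $\Gamma$. This defines the domain of $M$ and the injections $h_i$. Transport $\sim_\Gamma$ and $c_{\Gamma,k}$ from $N$ and the $M_i$, making points from different copies inequivalent. Each equivalence class comes from just one of the given models, so (M3) is preserved.
\end{proof}

\subsection{The generic structure}

We construct $\alpha$-models $M_\alpha$, $\alpha\ge\omega$, with $M_\alpha\sq M_\beta|\alpha$ for $\alpha<\beta$. Start with $M_\omega=\gV_\omega$. Using global choice, list all triples $(\eta,p,\varphi)$ along the ordinals, each unboundedly often.

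Suppose that the triple at stage $\alpha$ consists of $\eta\le\alpha$, a tuple $p$ in $M_\alpha|\eta$ and an existential $\cL_\eta$-formula $\varphi$. Suppose also that some $\eta$-model extending $M_\alpha|\eta$ satisfies $\varphi(p)$. By two applications of Lemma~\ref{amalg}, we can then choose $M_{\alpha+1}$ satisfying $\varphi(p)$. In all other cases take any $M_{\alpha+1}$ with $M_\alpha\sq M_{\alpha+1}|\alpha$.

At a limit stage $\alpha$, first-order compactness embeds the union of the earlier bases in a model of $\Th\gV_\alpha$. Take this model as the base, and take unions for the remaining symbols.

Put $\Om_\xi=\bigcup_{\alpha\ge\xi}M_\alpha|\xi$ and $\Om=\bigcup_\xi\Om_\xi$. An existential formula holds in $\Om$ iff it holds in all sufficiently late $M_\alpha$. The construction ensures the following.
\begin{enumerate}
\item[(G)] Let $p$ be a tuple in $\Om_\eta$ and $\varphi$ an existential $\cL_\eta$-formula. If $\varphi(p)$ fails in $\Om$, then for all large $\alpha$ it fails in every $\eta$-model extending $M_\alpha|\eta$.
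\end{enumerate}

Let $\dI$ be the union of the bases. Lemma~\ref{transfer} applies to it. Replacing the base of an $\eta$-model by an elementary extension gives an $\eta$-model. So (G), applied to $\exists y\,(V_\eta(y)\wedge\bigwedge_i y\in x_i)$, yields (E3). Thus $\dI$ is a saturated extension of $V$.

\begin{definition}
We put $p\approx q$ iff $p$ and $q$ have the same domain and satisfy in $\Om$ the same existential formulas of all the languages $\cL_\xi$.
\end{definition}

\subsection{Types are isolated}

The next lemma is the only use of $\ASC$. Say that a set of $\cL_\eta$-formulas is \emph{satisfiable} if some assignment in some $\eta$-model satisfies it.

\begin{lemma}\label{compact}
For every $\eta$ there is an infinite regular cardinal $\mu$ such that a set of $\cL_\eta$-literals is satisfiable whenever all its subsets of size less than $\mu$ are.
\end{lemma}
\begin{proof}
For some regular uncountable $\lambda$, the class of $\eta$-models is axiomatized in the logic $L_{\lambda\lambda}$. It is therefore closed under ultraproducts by $\lambda$-complete ultrafilters. Let $\mu$ be $\lambda$-strongly compact. Passing to its successor, we may assume that $\mu$ is regular.

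Let $\Delta$ be a set of literals, and let $J$ be the set of its subsets of size less than $\mu$. The sets $\{j\in J:\delta\in j\}$, for $\delta\in\Delta$, generate a $\mu$-complete filter. Extend it to a $\lambda$-complete ultrafilter. The ultraproduct of models and assignments satisfying the sets $j\in J$ satisfies $\Delta$.
\end{proof}

Let $\mu_\eta$ be the least such cardinal. An existential $\cL_\eta$-formula is \emph{short} if it has fewer than $\mu_\eta$ conjuncts and its bound variables come from a fixed list of length $\mu_\eta$. The short formulas with given free variables form a set. For a tuple $p$ in $\Om_\eta$, let $S_\eta(p)$ be the set of short formulas true of $p$, and let $\chi_{\eta,p}$ be their conjunction.

\begin{lemma}\label{isol}
Let $p,q$ be tuples in $\Om_\eta$ with the same domain. If $q$ satisfies $\chi_{\eta,p}$, then $p\approx q$.
\end{lemma}
\begin{proof}
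\emph{Step 1: formulas of $\cL_\eta$.} Let $\varphi(\bar x)$ be an existential $\cL_\eta$-formula false of $p$. By (G), it remains false in all $\eta$-models extending some $M=M_\alpha|\eta$ which contains $p$. Write the diagram of $M$ in new variables $y_m$, $m\in M$, and add the equations $x_i=y_{p(i)}$. Together with the conjuncts of $\varphi$, this set is unsatisfiable. By Lemma~\ref{compact}, fewer than $\mu_\eta$ of its members suffice for the contradiction. Add the sorts of the variables $y_m$ which occur in them, and quantify these variables. We obtain
\begin{equation}\label{refute}
\text{a formula }\psi\in S_\eta(p)\text{ such that }\psi\wedge\varphi\text{ is unsatisfiable.}
\end{equation}
Since $q$ satisfies $\psi$, it does not satisfy $\varphi$. Thus every existential $\cL_\eta$-formula true of $q$ is true of $p$. In particular $p$ satisfies $\chi_{\eta,q}$, and the converse follows by symmetry.

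\emph{Step 2: formulas of $\cL_\xi$ for $\xi>\eta$.} Suppose that $\varphi(p)$ holds, say in $M_\gamma|\xi$. The diagram of $M_\gamma|\eta$ gives an existential $\cL_\eta$-formula true of $p$. By Step 1 it is true of $q$. So there is an embedding $g:M_\gamma|\eta\to\Om_\eta$ with $g\circ p=q$.

For all large $\alpha$, the range of $g$ lies in $N=M_\alpha|\eta$. Apply Lemma~\ref{amalg} to $M_\gamma|\xi$ with the map $g$, and to $M_\alpha|\xi$ with the identity map of $N$. The result is a $\xi$-model extending $M_\alpha|\xi$ in which $\varphi(q)$ holds. By (G), $\varphi(q)$ holds in $\Om$. The other direction is symmetric.
\end{proof}

We may therefore take $\tp p=(\dom p,\eta,S_\eta(p))$, where $\eta$ is least such that $p$ lies in $\Om_\eta$.

\begin{corollary}\label{table}
$(\dI,\Om,\approx)$ is a frame. Its table is $\in$-definable, without parameters and without the global choice function.
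\end{corollary}
\begin{proof}
(F1) is clear, and (F3) follows from Lemma~\ref{isol}. For (F2), let $p\approx q$ and let $p,q,p'$ lie in $\Om_\eta$. The formula $\exists\bar y\,\chi_{\eta,pp'}(\bar x,\bar y)$ is existential, since $\chi_{\eta,pp'}$ specifies the sorts of its variables. It holds of $p$, hence of $q$. A witness $q'$ satisfies $pp'\approx qq'$ by Lemma~\ref{isol}.

Any two $\eta$-models embed in a third: embed the bases in one model of $\Th\gV_\eta$, and keep the remaining points disjoint. So (G), applied to diagrams, shows that every $\eta$-model embeds in $\Om_\eta$. A set of existential $\cL_\eta$-formulas is thus realized in $\Om_\eta$ iff it is satisfiable, and satisfiability is $\in$-definable. Together with \eqref{refute}, this shows that the sets $S_\eta(p)$ are exactly the maximal satisfiable sets of short formulas. The sorts occurring in such a set show whether $\eta$ is least. The other entries of the table assert that certain existential formulas are jointly realized, so they too are $\in$-definable.
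\end{proof}

\subsection{Verification of $\SIP$}

\begin{theorem}\label{sipmodel}
The model $\dH$ of this frame satisfies $\SIP$.
\end{theorem}
\begin{proof}
Let $\gA,\gB$ be saturated and elementarily equivalent in $\dH$, with domains $A,B$. By Lemma~\ref{exist}, $A\times B$ has a compound name $\tau[p]$ such that $p$ includes the tuples of names for $\gA$, $\gB$ and their language. Let $\Sigma$ be the set of terms of the constituents of $\tau[p]$. Choose $\eta$ so that $p$ lies in $\Om_\eta$, $\Sigma\sq V_\eta$, and $\xi_\sigma\le\eta$ for all $\sigma\in\Sigma$. We abbreviate $\chi_{\eta,r}$ to $\chi_r$.

\medskip
\emph{The request.} Let $e$ be the disjoint union of $\dom p$, a single point $o$, and the sets $d_\sigma$ for $\sigma\in\Sigma$. A \emph{code} is a tuple $r:e\to\Om_\eta$ such that
\begin{itemize}
\item $r$ extends $p$;
\item $r(o)=\up\sigma$ for some $\sigma\in\Sigma$;
\item for this $\sigma$, the name $\sigma[r\restriction d_\sigma]$ is a constituent of $\tau[p]$.
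\end{itemize}
This constituent is the \emph{value} of $r$. Every element of $A\times B$ is the value of a code. From (F1) and Lemma~\ref{inv} we get:
\begin{enumerate}
\item[$(\dagger)$] Suppose that $r_1,\dots,r_n$ are codes, $r_1\dots r_n\approx r'_1\dots r'_n$, and one of the $r'_i$ extends $p$. Then all the $r'_i$ are codes, and the two sequences of values satisfy the same formulas of $\dH$ with parameters $\gA,\gB$.
\end{enumerate}
Call a finite sequence of codes \emph{good} if its values form a partial elementary map. Put
\[
\Gamma_n=\{\chi_{r_1\dots r_n}:(r_1,\dots,r_n)\text{ is good}\},\qquad
\Gamma=(\eta,e,(\Gamma_n)_{n\ge1}).
\]
Each $\Gamma_n$ is a set, so $\Gamma$ is a request. Fix $\xi$ with $\Gamma\in V_\xi$. We omit the subscript $\Gamma$ from $U$, $\sim$ and $c$.

\begin{claim}
Let $M=M_\alpha|\xi$, and let $K$ be empty or a $\sim$-class of $M$. Let $r$ be a code such that every finite sequence from $\{c(u):u\in K\}\cup\{r\}$ is good. Then for all large $\beta$ there is a $\xi$-model which extends both $M$ and $M_\beta|\eta$ and contains a point $u\in U$, equivalent to all points of $K$, with $c(u)=r$.
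\end{claim}

Take $\beta$ so large that $N=M_\beta|\eta$ contains $r$ and witnesses for $\chi_{r_1\dots r_n}(r_1\dots r_n)$, for all the sequences just mentioned. Amalgamate $M$ and $N$ by Lemma~\ref{amalg}. Since $\Gamma\notin V_\eta$, this adds no points to $U$. Now adjoin a new point $u\in U$ with $c(u)=r$, and make $K\cup\{u\}$ a class. Condition (M3) holds for this class by the choice of $N$, and it persists for all other classes. The claim is proved.

\medskip
\emph{The map.} The empty map is elementary, so Lemma~\ref{onepoint} gives a good code $r_0$. By the claim with $K=\emptyset$, and by (G), there is $u_0\in U$ in $\Om$ with $c(u_0)=r_0$.

Let $u_1,\dots,u_n\sim u_0$. By (M3) and Lemma~\ref{isol}, the tuple $r_0\,c(u_1)\dots c(u_n)$ is $\approx$ to a good sequence. By $(\dagger)$ it is itself good. The values of the codes $c(u)$, $u\sim u_0$, have their terms in $\Sigma$. They form a class invariant over $u_0$, by (F2) and because $\approx$ preserves atomic formulas. By Lemma~\ref{exist} they form a set $F\in\dH$. All finite subsets of $F$ are partial elementary maps, so $F$ is one too.

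\medskip
\emph{The map is total and onto.} Let $a\in A$. Let $\mathcal R$ be the class of codes whose value has first coordinate $a$, and fix $r_a\in\mathcal R$. For $r\in\mathcal R$ consider the existential statement about $u_0$ and $r_a$
\[
\varphi_r:\qquad\exists u\,\exists\bar y\ \bigl(U(u)\wedge u\sim u_0\wedge c(u)=\bar y\wedge\chi_{rr_a}(\bar y,r_a)\bigr).
\]
If some $\varphi_r$ holds in $\Om$, with witness $u$, then $c(u)r_a\approx rr_a$. By $(\dagger)$ the value of $c(u)$ has first coordinate $a$, so $a\in\dom F$.

Suppose that every $\varphi_r$ fails. There are only set-many distinct statements $\varphi_r$. So by (G) there is a single $M=M_\alpha|\xi$, containing $u_0$ and $r_a$, such that they all fail in every $\xi$-model extending $M$.

Let $K$ be the class of $u_0$ in $M$. Since $K$ is a set of $V$, the values of the codes $c(u)$, $u\in K$, form a partial elementary map of standard size in $\dH$. By Lemma~\ref{onepoint} it remains elementary after adding some pair $(a,b)$. Let $r$ be a code of this pair. Apply the claim, with $\beta$ so large that $M_\beta|\eta$ satisfies $\chi_{rr_a}(r,r_a)$. We obtain an extension of $M$ satisfying $\varphi_r$, a contradiction.

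Thus $\dom F=A$. The symmetric argument gives $\ran F=B$, so $F$ is an isomorphism.
\end{proof}

\section{Proof of the main theorem}

(I) The frame of Section~\ref{s:ip} is defined in $\ZFC$ without parameters. By Theorems~\ref{frame} and~\ref{ipmodel}, its model $\dH$ and the map $s\mapsto\up s$ form a standard core interpretation of $\HST+\IPS$. To interpret equality literally, replace each $\doteq$-class by the set of its members of least rank.

Evaluating these definitions in an arbitrary model $\dS$ of $\ZFC$ gives the required extension. The reduction of $\Phi(x_1,\dots,x_n)$ is the $\in$-formula ``$\Phi(\up x_1,\dots,\up x_n)$ holds in $\dH$''. It does not depend on $\dS$.

(II) By Lemma~\ref{graphs} and Theorem~\ref{lower}, $\SIP$ implies that $\dV$ has a $\lambda^+$-strongly compact cardinal for every infinite $\lambda$. So $\ASC$ holds in $\dV$, and hence in the isomorphic class $\dS$. The assertion about a single pair of graphs is the case $\lambda=\omega$.

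(III) This follows from Theorem~\ref{frame}, Corollary~\ref{table} and Theorem~\ref{sipmodel}.

(IV) By Ax.1 and (II), the standard core of any model of $\HST+\SIP$ satisfies $\ZFC+\ASC$. Conversely, let $\dS$ be a countable model of $\ZFC+\ASC$. By Felgner's theorem~\cite{fe}, every countable model of $\ZFC$ expands to a model of $\ZFGC$ with the same sets. Applying (III) in such an expansion, we obtain a model $\dH$ of $\HST+\SIP$ with standard core $\dS$.

By Lemma~\ref{inv}, the truth in $\dH$ of a formula with standard arguments is definable from the table of the frame. By Corollary~\ref{table}, the table is $\in$-definable in $\dS$. So $\dH$ is reducible to $\dS$.

The assertion about provability now follows from the completeness theorem, since a sentence unprovable in $\ZFC+\ASC$ fails in a countable model of that theory. \qed

\begin{thebibliography}{99}
\small

\bibitem{bm} J.~Bagaria and M.~Magidor, On $\omega_1$-strongly compact cardinals, \emph{J. Symbolic Logic} 79 (2014), 266--278.

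\bibitem{bo} W.~Boney, Tameness from large cardinal axioms, \emph{J. Symbolic Logic} 79 (2014), 1092--1119.

\bibitem{bu} W.~Boney and S.~Unger, Large cardinal axioms from tameness in AECs, \emph{Proc. Amer. Math. Soc.} 145 (2017), 4517--4532; arXiv:1509.01191.

\bibitem{ck} C.~C.~Chang and H.~J.~Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{ch} Z.~Chatzidakis and E.~Hrushovski, Model theory of difference fields, \emph{Trans. Amer. Math. Soc.} 351 (1999), 2997--3071.

\bibitem{fe} U.~Felgner, Comparison of the axioms of local and universal choice, \emph{Fund. Math.} 71 (1971), 43--62.

\bibitem{he} C.~W.~Henson, The isomorphism property in nonstandard analysis and its use in the theory of Banach spaces, \emph{J. Symbolic Logic} 39 (1974), 717--731.

\bibitem{h78} K.~Hrb\'a\v cek, Axiomatic foundations for nonstandard analysis, \emph{Fund. Math.} 98 (1978), 1--19.

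\bibitem{h01} K.~Hrb\'a\v cek, Realism, nonstandard set theory, and large cardinals, \emph{Ann. Pure Appl. Logic} 109 (2001), 15--48.

\bibitem{kr} V.~Kanovei and M.~Reeken, Isomorphism property in nonstandard extensions of the ZFC universe, \emph{Ann. Pure Appl. Logic} 88 (1997), 1--25; arXiv:math/9603205.

\bibitem{book} V.~Kanovei and M.~Reeken, \emph{Nonstandard Analysis, Axiomatically}, Springer, 2004.

\bibitem{ks} V.~Kanovei and S.~Shelah, A definable nonstandard model of the reals, \emph{J. Symbolic Logic} 69 (2004), 159--164; arXiv:math/0311165.

\bibitem{ross} D.~Ross, The special model axiom in nonstandard analysis, \emph{J. Symbolic Logic} 55 (1990), 1233--1242.

\bibitem{us} T.~Usuba, A note on $\delta$-strongly compact cardinals, \emph{Topology Appl.} 301 (2021); arXiv:2001.02124.

\end{thebibliography}

\end{document}
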